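# A short proof of the resolvent bounds for repulsive potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larraín-Hubach, Li, Shapiro and Tiller proved weighted resolvent bounds for $-h^2\Delta+V$ on $\mathbb R^n$, $n\ge3$, where $V$ is repulsive and may be discontinuous and singular at the origin. We derive all of these bounds from one inequality, which is proved by adding two lines and holds for all spectral parameters at once. No complex analysis or interpolation is used. We recover the explicit constant in their limiting absorption bound, and we obtain the endpoint weights $s_1+s_2=2$ in their low-frequency bound. We also give a short direct proof of a stronger form of their wave decay theorem.

## 1. Results

### Setting

Let $n\ge3$ and write $x=r\theta$ with $r=|x|$. Put $\rho=1+r$, and let a prime denote $\partial_r$. Let $V=V^+-V^-$ be a real Borel function on $\mathbb R^n$ satisfying the hypotheses of [LLST]:

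- $M:=\|V^-\|_\infty<\infty$, and $|V|\le C(1+r^{-p})$, where $0<p<3/2$ if $n=3$ and $0<p<2$ if $n\ge4$.
- On each ray $V$ has locally bounded variation, and $dV\le-\gamma\rho^{-1}V^+\,dr$ with a constant $\gamma>0$ independent of $\theta$.

We use the second hypothesis only in its distributional form: for each $\theta$,
$$
\int_0^\infty Vy'\,dr\ \ge\ \gamma\int_0^\infty\rho^{-1}V^+y\,dr,\qquad 0\le y\in C_c^\infty(0,\infty).\tag{1}
$$
By the Kato–Rellich theorem, $P(h)=-h^2\Delta+V$ is self-adjoint on $H^2(\mathbb R^n)$ for each $h>0$, with spectrum in $[-M,\infty)$. Write $R_h(z)=(P(h)-z)^{-1}$. Unmarked norms are $L^2$ norms or $L^2\to L^2$ operator norms.

### Known results

The main results of Larraín-Hubach, Li, Shapiro and Tiller [LLST, Theorems 1.1 and 1.2] are as follows. For $s>1/2$ and $E,\varepsilon>0$,
$$
\|\rho^{-s}R_h(E\pm i\varepsilon)\rho^{-s}\|\le\frac1h\Big(\frac1\gamma+\frac1{2s-1}\Big)\frac{\sqrt{E+\varepsilon+M}+\sqrt{2E+\varepsilon+M}}{E}.\tag{A}
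$$
If $M=0$, $s,s_1,s_2>1/2$ and $s_1+s_2>2$, then for all $z\notin[0,\infty)$ and $h>0$,
$$
\|\rho^{-s}R_h(z)\rho^{-s}\|\le Ch^{-1}|z|^{-1/2},\tag{B}
$$
$$
\|\rho^{-s_1}R_h(z)\rho^{-s_2}\|\le Ch^{-2}.\tag{C}
$$
Their proof extends that of Christiansen and Datchev [CD, §2], who proved (B) and (C) for bounded potentials on the half-line.

Related Morrey–Campanato estimates, under other hypotheses, are due to Perthame and Vega [PV], Barceló, Ruiz and Vega [BRV], and D'Ancona and Racke [DR]. For example, [DR, Theorem 2.1] assumes $V\ge0$ and $(rV)'\le0$.

### What we prove

**Theorem 1.** *Let $h>0$ and $z\in\mathbb C\setminus[-M,\infty)$.*

*(a) If $s>1/2$ and $d:=|z+M|-M>0$, then*
$$
\|\rho^{-s}R_h(z)\rho^{-s}\|\le\frac1h\Big(\frac1\gamma+\frac1{2s-1}\Big)\frac{\sqrt{d+M}+\sqrt{2d+M}}{d}.
$$

*(b) If $M=0$, $s_1,s_2>1/2$ and $s_1+s_2\ge2$, then*
$$
\|\rho^{-s_1}R_h(z)\rho^{-s_2}\|\le C(s_1,s_2)\,(1+\gamma^{-1})\,h^{-2}.
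$$

This contains all three bounds:

- If $z=E\pm i\varepsilon$, then $d\ge E$. The bound in (a) decreases in $d$, so (A) follows, even with $\varepsilon$ deleted from its right side.
- If $M=0$, then $d=|z|$, and (a) is (B).
- Part (b) is (C) together with the endpoint $s_1+s_2=2$. For $n=3$ and $V=0$, the conditions on $s_1,s_2$ in (b) are necessary [LLST, Appendix D].

The proof occupies Sections 2 and 3. Section 4 treats the application to the wave equation and is not needed for Theorem 1.

### What is simpler

The proofs in [CD] and [LLST] write $z=E+i\varepsilon$ and estimate the contribution of $\varepsilon$ as an error, using two auxiliary inequalities. The result is uniform only in a sector around the positive axis. Two applications of the Phragmén–Lindelöf principle extend it to other $z$, and the three lines lemma then gives the weights in (C). The proof in [LLST] also differentiates a spherical energy of bounded variation, analyses its limit at the origin, and uses a weighted density lemma.

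We decompose $z$ differently. Write $z+M=-\kappa^2$ with $\sigma:=\operatorname{Re}\kappa>0$. Since $\kappa^2+|\kappa|^2=2\sigma\kappa$,
$$
z=d-2\sigma\kappa,\qquad d=|\kappa|^2-M.\tag{2}
$$
We use the multiplier $w\partial_r+(\sup w)\kappa$, for which the terms containing $\sigma$ are bounded below by a perfect square. So there is no error term, and no sector to extend from.

The resulting inequality is continuous on unweighted $H^2$, so no weighted density lemma is needed. The roughness of $V$ is handled by one use of (1). A geometric series replaces the interpolation and gives the endpoint.

### Credit for the ingredients

Radial multipliers go back to Morawetz [M2], and ours is the Laplace transform of the classical wave multiplier $w\partial_r+C\partial_t$. A complex square root of $z$ also appears in the multiplier of Burq, Planchon, Stalker and Tahvildar-Zadeh [BPST]. The weight used for (a) is a multiple of the one in [CD]. The weights $r/(r+2^j)$ used for (b) are familiar from local energy estimates [MS], and the dyadic viewpoint is that of [PV]. No estimate from these papers is assumed.

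## 2. An integration by parts

We have $P(h)-z=h^2(-\Delta+h^{-2}V-h^{-2}z)$, and $h^{-2}V$ satisfies (1) with the same $\gamma$. This rescaling divides $M$ and $d$ by $h^2$. It therefore suffices to prove Theorem 1 for $h=1$. Write $P=P(1)$ and $R(z)=R_1(z)$.

Identify $v\in L^2(\mathbb R^n)$ with $u=r^{(n-1)/2}v\in L^2(dr\,d\theta)$. We call $u$ a *test function* if $v\in C_c^\infty(\mathbb R^n)$, and we write $u\in H^k$ if $v\in H^k(\mathbb R^n)$. Integrals with no indicated measure are taken with respect to $dr\,d\theta$. In this representation,
$$
P=-\partial_r^2+r^{-2}(-\Delta_\theta+c_n)+V,\qquad c_n=\tfrac14(n-1)(n-3)\ge0 .
$$
Put $a=r^{-2}(|\nabla_\theta u|^2+c_n|u|^2)\ge0$. For a test function, the quantities
$$
|u|^2=r^{n-1}|v|^2,\qquad |u'|^2=r^{n-3}\big|rv'+\tfrac{n-1}2v\big|^2,\qquad a=r^{n-3}\big(|\nabla_\theta v|^2+c_n|v|^2\big)
$$
are smooth up to $r=0$. Moreover $|u|^2=O(r^2)$, and $a=0$ at $r=0$. (For $n=3$, this is because $c_3=0$ and $\nabla_\theta v=O(r)$.)

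Integrating $\langle-\Delta v,v\rangle$ by parts gives
$$
\|\nabla v\|^2=\int\big(|u'|^2+a\big),\qquad\text{and hence}\qquad\langle(P+M)u,u\rangle\ge\|u'\|^2.\tag{3}
$$
In particular, $u\mapsto u'$ is bounded from $H^1$ to $L^2$.

**Lemma 2.** *If $u$ is a test function and $0\le w\in C^\infty[0,\infty)$, then*
$$
2\operatorname{Re}\langle Pu,wu'\rangle\ge\int\Big[w'|u'|^2+\Big(\frac{2w}r-w'\Big)a+\Big(\frac{\gamma w}\rho V^+-w'V\Big)|u|^2\Big].
$$

*Proof.* Put $y=w|u|^2$. After integration by parts on the sphere, the left side equals
$$
-\int w\,(|u'|^2)'+\int w\Big(a'+\frac{2a}r\Big)+\int\big(Vy'-w'V|u|^2\big).
$$
Integrate by parts in $r$ in the first two integrals. The boundary terms at $r=0$ are $w|u'|^2\ge0$ and $-wa=0$.

In the third integral apply (1). This is allowed because $y=O(r^2)$: cutting $y$ off smoothly at scale $r\sim\epsilon$ changes each side of (1) by $O(\epsilon^{2-p})$, which tends to $0$. ∎

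## 3. Proof of Theorem 1

### The main inequality

Let $m$ be a smooth, positive, nonincreasing, integrable function on $[0,\infty)$ with $m\le1/\rho$. Put
$$
w(r)=\frac1\gamma+\int_0^rm(t)\,dt,\qquad W=\sup w=\frac1\gamma+\int_0^\infty m(t)\,dt .
$$
Then $w'=m\le w/r$ and $w'\le1/\rho\le\gamma w/\rho$. So the last two terms in Lemma 2 are nonnegative.

Let $u$ be a test function and $f=(P-z)u$. By (2),
$$
f=(P-d)u+2\sigma\kappa u=(P+M)u+\kappa^2u .
$$
Pair the first expression with $wu'$, using Lemma 2 and $2\operatorname{Re}\langle u,wu'\rangle=-\int m|u|^2$. Pair the second with $W\kappa u$, using (3). This gives
$$
\begin{aligned}
2\operatorname{Re}\langle f,wu'\rangle&\ \ge\ \int m\big(|u'|^2+d|u|^2\big)-4\sigma W\|\kappa u\|\,\|u'\|,\\
2\operatorname{Re}\langle f,W\kappa u\rangle&\ =\ 2\sigma W\big(\langle(P+M)u,u\rangle+\|\kappa u\|^2\big)\ \ge\ 2\sigma W\big(\|u'\|^2+\|\kappa u\|^2\big).
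\end{aligned}
$$
Add the two lines and discard $2\sigma W(\|u'\|-\|\kappa u\|)^2\ge0$:
$$
\boxed{\ \int m\big(|u'|^2+d|u|^2\big)\ \le\ 2\operatorname{Re}\big\langle(P-z)u,\ wu'+W\kappa u\big\rangle.\ }\tag{4}
$$

Since $m$ and $w$ are bounded, both sides are continuous on $H^2$. So (4) holds for all $u\in H^2$. Apply it to $u=R(z)f$, where $m^{-1/2}f\in L^2$, and set
$$
X=\|m^{1/2}u\|,\qquad Y=\|m^{1/2}u'\|,\qquad F=W\|m^{-1/2}f\|.
$$
By Cauchy–Schwarz,
$$
Y^2+dX^2\le2FY+2F|\kappa|X.\tag{5}
$$

### Proof of (a)

Since $2FY-Y^2\le F^2$, inequality (5) gives $dX^2\le F^2+2F|\kappa|X$. Hence
$$
X\le\frac{|\kappa|+\sqrt{|\kappa|^2+d}}{d}\,F .
$$
Take $m=\rho^{-2s}$, so that $W=\gamma^{-1}+(2s-1)^{-1}$, and recall that $|\kappa|^2=d+M$. This is (a). ∎

### Proof of (b)

Now $d=|\kappa|^2$, so $2F|\kappa|X-dX^2\le F^2$. Thus (5) gives $Y^2\le2FY+F^2$, and so $Y\le3F$.

For $j\ge1$ let $\chi_j$ be the indicator function of $\{2^{j-1}\le\rho<2^j\}$. Given $j,k\ge1$, take
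$$
m=\frac12\Big(\frac{2^j}{(2^j+r)^2}+\frac{2^k}{(2^k+r)^2}\Big).
$$
This $m$ satisfies the conditions above, with $W=1+\gamma^{-1}$. Also $1/m\le8\cdot2^j$ for $r\le2^j$, and $1/m\le8\cdot2^k$ for $r\le2^k$.

Test functions vanish at $r=0$, so they satisfy $\|\mathbf 1_{r<L}u\|\le L\|\mathbf 1_{r<L}u'\|$ for every $L>0$. By density, so does every $u\in H^1$. For $f=\chi_kf$ and $u=R(z)f$, it follows that
$$
\|\chi_ju\|\le2^j\|\mathbf 1_{r<2^j}u'\|\le2^j(8\cdot2^j)^{1/2}\,Y\le24W\,2^{j}\,2^{(j+k)/2}\|f\|.
$$
Since $R(z)^*=R(\bar z)$, we may exchange $j$ and $k$ in this bound. Therefore
$$
\|\chi_jR(z)\chi_k\|\le24W\,2^{\min(j,k)}\,2^{(j+k)/2}.
$$

Write $s_i=\frac12+\alpha_i$. Then $\alpha_1+\alpha_2\ge1$ and $\alpha:=\min(\alpha_1,\alpha_2)>0$. For $T=\rho^{-s_1}R(z)\rho^{-s_2}$ we obtain
$$
\|\chi_jT\chi_k\|\le CW\,2^{\min(j,k)-\alpha_1j-\alpha_2k}\le CW\,2^{-\alpha|j-k|},
$$
with $C=C(s_1,s_2)$. Thus $\|\chi_jTf\|\le CW\sum_k2^{-\alpha|j-k|}\|\chi_kf\|$ for every $f\in L^2$. Convolution with a summable sequence is bounded on $\ell^2$, so
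$$
\|T\|\le CW\sum_{\ell\in\mathbb Z}2^{-\alpha|\ell|}.
$$
This proves (b) and completes the proof of Theorem 1. ∎

## 4. The application to the wave equation

In [LLST], the resolvent bounds are used to show that the energy with weight $\langle x\rangle^{-2s}$ decays like $t^{-2}$ for compactly supported data. The additional hypotheses there are:

- $V\ge0$, and $V=O(r^{-1})$ at the origin;
- $V=O(r^{-\delta})$ at infinity with $\delta>(n+5)/4$;
- $s>(n+3)/4$.

For $n=8$ the last two conditions are $\delta>7/2$ and $s>3$. The proof follows Vodev [V], who treated local energy for a class of $C^1$ potentials with $\delta>2$. It bounds the derivative of the resolvent using Fredholm theory and Bessel function estimates.

Lemma 2 gives a stronger result directly. In every dimension $n\ge3$ it suffices that $\delta>2$ and $s\ge1$, and every singularity allowed in Section 1 is admissible.

**Theorem 3.** *Let $V\ge0$ be as in Section 1, and suppose that $V\le Cr^{-2-\eta}$ for $r\ge1$, where $\eta>0$. Let $v$ solve $v_{tt}+Pv=0$ with data $(v_0,v_1)\in H^1\times L^2$ supported in $\{|x|<L\}$. Put $E_0=\|\nabla v_0\|^2+\|v_1\|^2$. Then*
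$$
\int_{\mathbb R^n}\rho^{-2}\big(|v_t|^2+|\nabla v|^2+|v|^2\big)\,dx\le\frac{C(n,V,L)}{(1+|t|)^2}\,E_0 .
$$

The dependence on $L$ is implicit in the proof in [LLST]. It is unavoidable, because the equation is invariant under time translation.

We add the term $(t-r)^{3/2}\partial_r$ to Morawetz's conformal multiplier $(t^2+r^2)\partial_t+2tr\partial_r$ [M1]. The idea of controlling the conformal error by a radial multiplier is known; see Blue and Sterbenz [BS].

*Proof.* **Reductions.** Since $0\le V\le Cr^{-2}$, Hardy's inequality $\|v/r\|\le\frac2{n-2}\|\nabla v\|$ shows that $\|P^{1/2}v\|$ is comparable to $\|\nabla v\|$. The flow is therefore continuous on $H^1\times L^2$, and we may assume that the data are smooth. Then $v\in C^k(\mathbb R;H^{2-k})$ for $k=0,1,2$.

By time reversal it suffices to consider the future. Translate time so that the data are given at $t_0=L+5+64\gamma^{-2}$. By finite speed of propagation, $\tau:=t-r\ge5$ on the support of $v$ for $t\ge t_0$. The weights below matter only near this support.

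Lemma 2 extends to compactly supported $u\in H^2$ by mollifying $v$. Indeed, Fatou's lemma applies to the nonnegative term $2wa/r$, and all other terms converge.

**The energy.** With $u=r^{(n-1)/2}v$, put
$$
e=|u_t|^2+|u'|^2,\qquad g=2\operatorname{Re}(u_t\overline{u'}),\qquad q=a+V|u|^2,
$$
$$
\psi=t^2+r^2,\qquad w=2tr+\tau^{3/2},\qquad K(t)=\int\big[\psi(e+q)+wg\big].
$$
We have $|g|\le e$ and $\psi-w=\tau^2-\tau^{3/2}\ge\tau^2/2$. Hence
$$
\psi e+wg=(\psi-w)e+w(e+g)
$$
is at least $\tau^2e/2$, and also at least $t^2(e+g)/2$. Since $(\tau/r)'=-t/r^2$, we also have
$$
t\|u/r\|^2=\int\frac\tau r\,(|u|^2)'\le2\|u/r\|\,\|\tau u'\|.
$$
Together these give
$$
\int\Big[\tau^2e+t^2\big(e+g+q+r^{-2}|u|^2\big)\Big]\le CK(t).\tag{6}
$$

**Its derivative.** Pair $u_{tt}+Pu=0$ with $\psi u_t$, using the polarized form of the identity in (3). This gives
$$
\frac d{dt}\int\psi(e+q)=\int\big[\psi_t(e+q)-\psi'g\big].
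$$
Also,
$$
\frac d{dt}\int wg=\int\big[w_tg-w'|u_t|^2\big]-2\operatorname{Re}\langle Pu,wu'\rangle .
$$
By Lemma 2,
$$
\frac{dK}{dt}\le\int\Big[(\psi_t-w')e+(w_t-\psi')g+\Big(\psi_t+w'-\frac{2w}r\Big)a+\Big(\psi_t+w'-\frac{\gamma w}\rho\Big)V|u|^2\Big].
$$
Here $\psi_t-w'=w_t-\psi'=\frac32\tau^{1/2}$ and $\psi_t+w'\le4t\le2w/r$. Moreover $w'\ge0$, so $w\ge t^{3/2}$. Thus
$$
\frac{dK}{dt}\le\frac32t^{1/2}\int(e+g)+\int\Big(4t-\frac{\gamma t^{3/2}}\rho\Big)V|u|^2 .
$$
The last bracket is positive only where $\rho>\gamma t^{1/2}/4\ge2$. In that region $V\le Ct^{-\eta/2}r^{-2}$. So by (6),
$$
\frac{dK}{dt}\le C\big(t^{-3/2}+t^{-1-\eta/2}\big)K .
$$
The coefficient is integrable on $[t_0,\infty)$, so Gronwall's inequality gives $K(t)\le CK(t_0)\le CE_0$.

**Conclusion.** On the support, $t=r+\tau\le\rho\tau$. Also
$$
r^{n-1}\big(|v_t|^2+|\nabla v|^2\big)\le C\big(e+q+r^{-2}|u|^2\big).
$$
Hence (6) yields
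$$
t^2\int_{\mathbb R^n}\rho^{-2}\big(|v_t|^2+|\nabla v|^2+|v|^2\big)\,dx\le CK(t)\le CE_0 .
$$
Undoing the time translation proves the theorem. ∎
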